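\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrE{{\mathcal E}}
\def\scrU{{\mathcal U}}
\def\scrX{{\mathcal X}}
\def\scrY{{\mathcal Y}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\SL{\operatorname{SL}}
\def\Im{\operatorname{Im}}

\title[Extreme horocycle excursions via monotonicity]{Extreme horocycle excursions via monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): 37D40, 60G70}

\begin{document}

\begin{abstract}
We give a short proof of the extreme value law of Marklof and Pollicott [arXiv:2408.01781] for the horocycle flow on a cusped hyperbolic surface of finite area, including the pointwise upper and lower bounds for the limit density. After rescaling by the geodesic flow, the centred maximal distance from a base point is a monotone function of time, by the triangle inequality. Its limit is the maximum of a Busemann-type function over a horocycle arc of length one. The density is obtained from convexity, and its left tail from the fact that the slope of a random direction has a Cauchy distribution.
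\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIntro}

A typical geodesic on a cusped hyperbolic surface of finite area travels a distance of about $\log T$ into the cusps by time $T$. This is Sullivan's logarithm law \cite{Sullivan}, whose counterpart for unipotent flows is due to Athreya and Margulis \cite{AM}. The fluctuations about $\log T$ distinguish the two kinds of flow. On the modular surface, Pollicott \cite{Pollicott} found a Gumbel law for geodesics, whereas Kirsebom and Mallahi-Karai \cite{KMK} obtained for horocycles a law with two exponential tails, using the geometry of numbers.

Marklof and Pollicott \cite{MP} proved the horocycle law for all non-compact surfaces of finite area and all absolutely continuous initial distributions. Their method has since been carried over to the space of lattices in $\RR^n$ by Marklof, Str\"ombergsson and Yu \cite{MSY}. The purpose of this note is to give a simpler proof of the main theorem of \cite{MP}.

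To state it, let $\Gamma\supset\{\pm1\}$ be a non-cocompact lattice in $\SL(2,\RR)$. Write $\scrY=\Gamma\backslash\HH$ for the associated surface, $d_\scrY$ for its hyperbolic distance, and $\scrX=\Gamma\backslash\SL(2,\RR)$ for its unit tangent bundle, with projection $\pi(\Gamma g)=\Gamma g\i$. The geodesic flow and the unstable horocycle flow are
\begin{equation}\label{flows}
\varphi_t(x)=x\begin{pmatrix}\e^{t/2}&0\\0&\e^{-t/2}\end{pmatrix},\qquad
h_s(x)=x\begin{pmatrix}1&0\\-s&1\end{pmatrix}.
\end{equation}
Both move base points with unit speed and preserve the Liouville probability measure $\mu$, and
\begin{equation}\label{commute}
\varphi_t\circ h_s=h_{s\e^t}\circ\varphi_t .
\end{equation}

\begin{thm}[Marklof and Pollicott]\label{mainthm}
For each $y\in\scrY$ there are a probability density $\omega_y$ on $\RR$ and constants $C_2>C_1>0$ with the following properties. For every Borel probability measure $\lambda\ll\mu$ and every $H\in\RR$,
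\begin{equation}\label{maineq}
\lim_{T\to\infty}\lambda\Big\{x\in\scrX:\sup_{0<s\leq T}d_\scrY(y,\pi h_s x)>H+\log T\Big\}=\int_H^\infty\omega_y(s)\,ds ,
\end{equation}
and for every $s\in\RR$,
\begin{equation}\label{C1C2}
C_1\,\e^{-|s|}\leq\omega_y(s)\leq C_2\,\e^{-|s|}.
\end{equation}
\end{thm}

\begin{remark}
The proof identifies $\omega_y$ as the density, under $\mu$, of the random variable
\[
M(x)=\max_{0\leq u\leq1}\ \lim_{t\to\infty}\big(d_\scrY(y,\pi\varphi_t h_u x)-t\big).
\]
The paper \cite{MP} contains further results, such as joint laws for successive excursions and a closed formula for the modular surface, which we do not reprove.
\end{remark}

\begin{remark}
It is noted in \cite{MP} that \eqref{maineq} persists for a wider class of initial measures, called admissible. We recover this in Proposition \ref{propAdm}.
\end{remark}

The proof in \cite{MP} starts from a Poincar\'e section (cf.\ \cite{AC}) and the joint law of hitting times and impact parameters. It then compares hitting times with entry times to cuspidal neighbourhoods, and heights in suitably aligned cusps with the distance from $y$. The density is estimated by means of the return map. Our main observation is that the triangle inequality makes the rescaled maximum monotone in $T$, so that none of these comparisons is needed. It remains to estimate a single convex function, and this can be done over one base point at a time. We use two classical facts about $\scrY$: the geodesic flow is mixing \cite{Hedlund}, \cite[Chapter III]{BM}, and $\scrY$ is the union of a compact set and finitely many standard cusps \cite[Section 2.2]{Iwaniec}.

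Several ingredients are borrowed. Rescaling by the geodesic flow appears in \cite{KMK}, and its combination with mixing is taken from \cite{MP}. The Busemann-type function $B$ below is the analogue of the function $\beta_+$ that Farre, Landesberg and Minsky \cite{FLM} use to study horocycle orbit closures in $\ZZ$-covers. Convexity of hitting time distributions is a standard consequence of stationarity \cite{KL,Marklof}, and the last step is the usual monotone density argument \cite{BGT}. The two geometric facts behind our left tail bounds (large horoballs cover the surface, and a rising horocycle remains in its cusp) also underlie \cite[Section 5]{MP}. For related tail estimates on Veech surfaces see \cite{KSW}.

The note is organised as follows. Section \ref{secBusemann} proves convergence in distribution to $M$. Section \ref{secHitting} expresses the law of $M$ through a convex function $Q$, which is estimated in Section \ref{secTail}. Theorem \ref{mainthm} is deduced in Section \ref{secExtreme}.

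\section{From excursions to a Busemann function}\label{secBusemann}

Fix $y\in\scrY$ and put $D(x)=d_\scrY(y,\pi x)$. By the triangle inequality, the continuous functions
\[
B_t(x)=D(\varphi_t x)-t\qquad(t\geq0)
\]
are non-increasing in $t$. Their limit $B:\scrX\to[-\infty,\infty)$ as $t\to\infty$ is therefore upper semicontinuous, and
\begin{equation}\label{Bprop}
B\leq D,\qquad B(\varphi_t x)=B(x)+t\quad(t\in\RR).
\end{equation}
Define
\[
M_t(x)=\max_{0\leq u\leq1}B_t(h_u x),\qquad M(x)=\max_{0\leq u\leq1}B(h_u x).
\]
The continuous functions $M_t$ decrease to $M$. Indeed $M_t\geq M$, and if $M_t(x)\geq H$ for all $t$, then the nested non-empty compact sets $\{u\in[0,1]:B_t(h_ux)\geq H\}$ have a common point, so that $M(x)\geq H$.

\begin{prop}\label{propLimit}
If $\lambda\ll\mu$ and $\mu\{M=H\}=0$, then the limit in \eqref{maineq} exists and equals $\mu\{M\geq H\}$.
\end{prop}

\begin{proof}
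Let $T=\e^t\geq1$. By \eqref{commute} we have $h_{uT}=\varphi_t h_u\varphi_{-t}$, and hence
\begin{equation}\label{key}
\sup_{0<s\leq T}D(h_sx)-\log T=M_t(\varphi_{-t}x).
\end{equation}
The event in \eqref{maineq} is thus $\varphi_t\scrE_t$, where $\scrE_t=\{M_t>H\}$. The sets $\scrE_t$ decrease to a set $\scrE$ with $\{M>H\}\subset\scrE\subset\{M\geq H\}$. Write
\[
\lambda(\varphi_t\scrE_t)=\lambda(\varphi_t\scrE)+\lambda\big(\varphi_t(\scrE_t\setminus\scrE)\big).
\]
The first term tends to $\mu(\scrE)=\mu\{M\geq H\}$ by mixing (approximate $d\lambda/d\mu$ in $\mathrm L^1$ by simple functions). The second tends to zero, because $\lambda\ll\mu$ and $\mu(\varphi_t(\scrE_t\setminus\scrE))=\mu(\scrE_t\setminus\scrE)\to0$.
\end{proof}

\section{Hitting times}\label{secHitting}

For $r>0$, let
\[
Q(r)=\mu\{x: B(h_ux)<0\text{ for all }u\in[0,r]\}
\]
be the probability that the horocycle flow misses the closed set $\{B\geq0\}$ up to time $r$.

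\begin{prop}\label{propConvex}
The function $Q$ is non-increasing and convex. For every $H\in\RR$ and every compact interval $I$ of length $r>0$,
\begin{equation}\label{scaling}
\mu\{x:B(h_ux)<H\text{ for all }u\in I\}=Q(r\e^{-H}).
\end{equation}
In particular, $\mu\{M<H\}=Q(\e^{-H})$.
\end{prop}

\begin{proof}
Since $h_u$ preserves $\mu$, we may take $I=[0,r]$. Relations \eqref{commute} and \eqref{Bprop} give $B(h_u\varphi_Hx)=B(h_{u\e^{-H}}x)+H$, so \eqref{scaling} follows from the invariance of $\mu$ under $\varphi_H$.

Let $\delta>0$. By \eqref{scaling} with $H=0$, the difference $Q(r)-Q(r+\delta)$ is the probability that the orbit meets $\{B\geq0\}$ during $[-\delta,0)$ but not during $[0,r]$. This is non-negative and non-increasing in $r$. Hence $Q$ is non-increasing and midpoint convex, and so it is convex.
\end{proof}

Let $-\Psi$ be the right derivative of $Q$. By convexity, $\Psi$ is non-negative and non-increasing, and
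\begin{equation}\label{Psi}
Q(a)-Q(b)=\int_a^b\Psi(r)\,dr\qquad(0<a<b).
\end{equation}

\section{Tail bounds}\label{secTail}

The surface $\scrY$ is the disjoint union of a compact set $\scrY_0$ and open cusps $\scrY_1,\ldots,\scrY_K$, where $K\geq1$. For each $\kappa\geq1$ there is $g_\kappa\in\SL(2,\RR)$ such that the map $p_\kappa:\HH\to\scrY$, $z\mapsto\Gamma g_\kappa z$, identifies $\{\Im z>1\}$, modulo a horizontal translation, with $\scrY_\kappa$, and sends the line $\Im z=1$ into $\scrY_0$. After shrinking the cusps we may assume $y\in\scrY_0$. Let $m>0$ be the fraction of the area of $\scrY$ that lies in the cusps.

Fix $A>\operatorname{diam}\scrY_0$ so large that $\scrY_0\subset p_1\{\Im z>\e^{-A}\}$. This is possible because $p_1$ is open and surjective. For $\Im z\geq1$, the distance from $p_\kappa(z)$ to $\scrY_0$ is $\log\Im z$. Therefore
\begin{align}
d_\scrY(y,p_\kappa(z))&<\log\Im z+A &&\text{if }\Im z\geq1,\label{distUp}\\
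d_\scrY(y,p_\kappa(z))&\geq\log\Im z &&\text{for all }z\in\HH,\label{distLow}
\end{align}
the second inequality being trivial when $\Im z<1$.

\begin{prop}\label{propTail}
Put $C=\e^{A+1}$ and $c=m\e^{-A}/4$. Then
\[
\text{\rm(i)}\ \ 1-Q(r)\leq Cr,\qquad
\text{\rm(ii)}\ \ Q(r)\leq\frac Cr,\qquad
\text{\rm(iii)}\ \ Q(r)\geq\frac cr,
\]
where {\rm(i)} and {\rm(ii)} hold for $r>0$, and {\rm(iii)} for $r\geq1$.
\end{prop}

\begin{proof}
(i) The part of a cusp with $\Im z>v\geq1$ carries the fraction $1/v$ of its area. So \eqref{distUp} gives $\mu\{D\geq t\}\leq\e^{A-t}$ for $t>A$, and for $t\leq A$ this is trivial. Since $M\leq M_0\leq D+1$,
\[
1-Q(r)=\mu\{M\geq-\log r\}\leq\mu\{D\geq-\log r-1\}\leq Cr .
\]

For (ii) and (iii) we condition on the base point $q=\pi x$. If $q=p_\kappa(\xi+\i v)$, then a $\mu$-random vector over $q$ is
\[
x=\Gamma g_\kappa\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\begin{pmatrix}v^{1/2}&0\\0&v^{-1/2}\end{pmatrix}\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
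\]
with $\theta$ uniform in $(-\frac\pi2,\frac\pi2)$. The slope $U=\tan\theta$ has the Cauchy distribution: each of the events $U>r$ and $U<-r$ has probability $\frac1\pi\arctan\frac1r$. A matrix in $\SL(2,\RR)$ with bottom row $(\alpha,\beta)$ maps $\i$ to a point with imaginary part $(\alpha^2+\beta^2)^{-1}$. In view of \eqref{flows}, we thus have $\pi\varphi_th_ux=p_\kappa(z(t,u))$, where
\begin{equation}\label{height}
\Im z(t,u)=\frac{v\,(1+U^2)}{\e^{t}(U-u)^2+\e^{-t}} .
\end{equation}

(ii) By the choice of $A$, every $q$ has a representation with $v\geq\e^{-A}$. Then $\Im z(t,U)\geq\e^{t-A}$ for all $t$, so $B(h_Ux)\geq-A$ by \eqref{distLow}. Consequently, if $B(h_ux)<-A$ for all $u\in[-r,r]$, then $|U|>r$. Averaging over $q$ and using \eqref{scaling}, we obtain
\[
Q(2r\e^{A})\leq\frac2\pi\arctan\frac1r\leq\frac2{\pi r}.
\]
This implies (ii), as $4/\pi<\e$.

(iii) Let $q$ lie in a cusp, and represent it with $v>1$. Suppose $U>r$ and $u\in[0,r]$. Then $0<U-u\leq U$, so \eqref{height} exceeds $1$ at $t=0$ and tends to $0$ as $t\to\infty$. It therefore equals $1$ at some $t>0$, and there \eqref{distUp} gives $B(h_ux)\leq B_t(h_ux)<A$. Averaging over $q$ and using \eqref{scaling}, we obtain for $r\geq1$
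\[
Q(r\e^{-A})\geq\frac m\pi\arctan\frac1r\geq\frac m{4r}.
\]
Replacing $r$ by $r\e^A$ yields (iii).
\end{proof}

\section{The extreme value law}\label{secExtreme}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{propTail}, $Q(r)$ tends to $1$ as $r\to0$ and to $0$ as $r\to\infty$. So \eqref{Psi} shows that
\[
\omega_y(s)=\e^{-s}\,\Psi(\e^{-s})
\]
is a probability density, and that
\[
\mu\{M\geq H\}=1-Q(\e^{-H})=\int_0^{\e^{-H}}\Psi(r)\,dr=\int_H^\infty\omega_y(s)\,ds .
\]
In particular $\mu\{M=H\}=0$ for every $H$, and \eqref{maineq} follows from Proposition \ref{propLimit}.

Since $\Psi$ is non-increasing, \eqref{Psi} and Proposition \ref{propTail} give, for $r>0$,
\[
r\,\Psi(r)\leq1-Q(r)\leq Cr,\qquad \frac r2\,\Psi(r)\leq Q\Big(\frac r2\Big)\leq\frac{2C}r .
\]
With $L=2C/c>1$ they also give, for $r\geq1$,
\[
Lr\,\Psi(r)\geq Q(r)-Q(Lr)\geq\frac cr-\frac C{Lr}=\frac c{2r},
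\]
while $\Psi(r)\geq\Psi(1)$ for $r\leq1$. Altogether,
\[
\frac{c^2}{4C}\,\min(r,r^{-1})\leq r\,\Psi(r)\leq4C\,\min(r,r^{-1})\qquad(r>0).
\]
For $r=\e^{-s}$ this is \eqref{C1C2}.
\end{proof}

We close with an extension that is not needed for Theorem \ref{mainthm}. Following \cite{MP}, call a Borel probability measure $\lambda$ \emph{admissible} if $\lambda(\varphi_t\scrE)\to\mu(\scrE)$ as $t\to\infty$ whenever $\scrE$ is a Borel set with $\mu(\partial\scrE)=0$. Equivalently, $(\varphi_{-t})_*\lambda\to\mu$ weakly.

\begin{prop}\label{propAdm}
Relation \eqref{maineq} holds for every admissible $\lambda$.
\end{prop}

\begin{proof}
As before, the event in \eqref{maineq} is $\varphi_t\scrE_t$. For $t\geq t_0$ we have
\[
\scrU:=\{x:B(h_ux)>H\text{ for some }u\in(0,1)\}\subset\scrE_t\subset\{M_{t_0}\geq H\}.
\]
The set on the right is closed, and its measure tends to $\mu\{M\geq H\}$ as $t_0\to\infty$. By the portmanteau theorem, it suffices to show that $\scrU$ is open and that $\mu(\scrU)=\mu\{M>H\}$.

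Let $h^-_s(x)=x\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Since $\varphi_th^-_s=h^-_{s\e^{-t}}\varphi_t$, we have $B\circ h^-_s=B$. Suppose $B(h_ux)>H$ with $0<u<1$. For $x'$ near $x$ we can write $h_ux'=h_{a}\varphi_{b}h^-_{s}(h_ux)$ with $a,b,s$ small, and then $B(h_{u-a}x')=B(h_ux)+b>H$. So $\scrU$ is open. Finally, \eqref{Bprop} shows that $\mu\{B>H\}$ is independent of $H$. It is therefore zero, and the endpoints $u=0,1$ contribute only a null set to $\{M>H\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J.\,S. Athreya and Y. Cheung, A Poincar\'e section for the horocycle flow on the space of lattices, Int. Math. Res. Not. (2014), 2643--2690.

\bibitem{AM} J.\,S. Athreya and G.\,A. Margulis, Logarithm laws for unipotent flows, I, J. Mod. Dyn. 3 (2009), 359--378.

\bibitem{BM} M.\,B. Bekka and M. Mayer, \emph{Ergodic Theory and Topological Dynamics of Group Actions on Homogeneous Spaces}, Cambridge University Press, 2000.

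\bibitem{BGT} N.\,H. Bingham, C.\,M. Goldie and J.\,L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{FLM} J. Farre, O. Landesberg and Y. Minsky, Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps, arXiv:2306.14296.

\bibitem{Hedlund} G.\,A. Hedlund, Fuchsian groups and mixtures, Ann. of Math. 40 (1939), 370--383.

\bibitem{Iwaniec} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., American Mathematical Society, 2002.

\bibitem{KMK} M. Kirsebom and K. Mallahi-Karai, On an extreme value law for the unipotent flow on $\SL_2(\RR)/\SL_2(\ZZ)$, arXiv:2209.07283.

\bibitem{KSW} L. Kumanduri, A. Sanchez and J. Wang, Slope gap distributions of Veech surfaces, arXiv:2102.10069.

\bibitem{KL} M. Kupsa and Y. Lacroix, Asymptotics for hitting times, Ann. Probab. 33 (2005), 610--619.

\bibitem{Marklof} J. Marklof, Entry and return times for semi-flows, Nonlinearity 30 (2017), 810--824.

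\bibitem{MP} J. Marklof and M. Pollicott, Extreme events for horocycle flows, arXiv:2408.01781.

\bibitem{MSY} J. Marklof, A. Str\"ombergsson and S. Yu, Extreme events and impact statistics for unipotent actions on the space of lattices, arXiv:2510.11371.

\bibitem{Pollicott} M. Pollicott, Limiting distributions for geodesics excursions on the modular surface, Contemp. Math. 484 (2009), 177--185.

\bibitem{Sullivan} D. Sullivan, Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics, Acta Math. 149 (1982), 215--237.

\end{thebibliography}

\end{document}
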